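\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\n}{{\bm n}}
\newcommand{\m}{{\bm m}}
\newcommand{\e}{{\bm e}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Szeg\H{o} Recurrence without Normality]{Szeg\H{o} Recurrence without Normality and Perfect Systems on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Szeg\H{o} recurrence for multiple orthogonal polynomials on the unit circle to every multi-index of every system of measures, with no assumption of normality. We also prove a Verblunsky theorem, which describes all possible recurrence coefficients of perfect systems, and we construct infinite-dimensional classes of perfect systems for any number of measures. Lastly, we determine exactly which indices are normal for all Angelesco systems.
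\end{abstract}
\maketitle

\section{Introduction}

Multiple orthogonal polynomials on the real line (MOPRL) are governed by the nearest neighbour recurrence relations \cite{VA}. These relations require the multi-indices involved to be \emph{normal}, meaning that the orthogonality conditions single out one monic polynomial of full degree. On the line this costs little, because Angelesco, AT, and Nikishin systems are \emph{perfect}: all their indices are normal.

Multiple orthogonal polynomials on the unit circle (MOPUC) go back to M\'inguez Ceniceros and Van Assche \cite{MV}, and were developed further in \cite{CDO}. Kozhan and Vaktn\"as \cite{KV} found their Szeg\H{o} recurrence, compatibility conditions, and Christoffel--Darboux formula, and later extended these to Laurent polynomials with two multi-indices $(\n;\m)$ \cite{KVHP}. All of these results assume normality of an index and of its neighbours, and on the circle this is a serious restriction. The problem of finding wide classes of perfect systems is raised in \cite{KV}. According to \cite{KVAng}, the only known example was the pair formed by the Rogers--Szeg\H{o} and Lebesgue measures \cite{CDO}. In this paper we remove the normality hypothesis from the recurrence, and we then study when that hypothesis is true.

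Let us recall the setting. Let $\bm\mu=(\mu_1,\dots,\mu_r)$ be probability measures on $\partial\D$ with infinite supports, and let $\ip{f,g}_j=\int f\bar g\,d\mu_j$. For $\n\in\Z_+^r$, where $\Z_+=\{0,1,\dots\}$, put $|\n|=n_1+\dots+n_r$. The type II and type II$^*$ conditions at $\n$ are, respectively,
\begin{align}
\ip{P,z^p}_j&=0,\qquad 0\le p\le n_j-1,\quad 1\le j\le r,\label{II}\\
\ip{P,z^p}_j&=0,\qquad 1\le p\le n_j,\quad 1\le j\le r.\label{IIs}
\end{align}
At a normal index they have unique solutions $\Phi_\n$ and $\Phi_\n^*$ of degree at most $|\n|$ with $\Phi_\n$ monic and $\Phi_\n^*(0)=1$. The recurrence of \cite[Thm 3.1]{KV} reads
\begin{align}
\Phi_\n&=\alpha_\n\Phi_\n^*+\sum_{j=1}^r\rho_{\n,j}\,z\Phi_{\n-\e_j},\label{R1}\\
\Phi_\n^*&=\Phi^*_{\n-\e_k}+\beta_\n\,z\Phi_{\n-\e_k},\qquad n_k>0,\label{R2}
\end{align}
provided that all indices that occur are normal. Here $\rho_{\n,j}=0$ when $n_j=0$.

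Without normality, \eqref{R1} can fail for every choice of the polynomials. Our main result is that it can always be repaired. Let $\Phi_\n$ and $\Phi_\n^*$ be the non-zero solutions of \eqref{II} and \eqref{IIs} \emph{of least degree}. Then for every $\bm\mu$ and every $\n$ there is a set $J$ of directions such that
\begin{equation}\label{main}
\Phi_\n=\alpha_\n\Phi^*_{\n'}+\sum_{j\in J}\rho_{\n,j}\,z\Phi_{\n'-\e_j},
\qquad \n'=\n-\sum_{j\notin J,\ n_j>0}\e_j .
\end{equation}
If $\n$ is normal then $\n'=\n$, whatever happens at the neighbours. The relation \eqref{R2} and the type I recurrences have unconditional versions as well, and the Christoffel--Darboux formula needs normality of one index only. Solutions of least degree are a familiar tool for singular Hermite--Pad\'e tables, where one computes with minimal bases of polynomial modules \cite{Be,VBB}. The feature of \eqref{main} is that it stays within the two scalar families, with constant coefficients and at most $r+1$ terms on the right.

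The remaining results concern perfect systems, for which \eqref{R1} and \eqref{R2} hold everywhere. We show that they correspond bijectively to the non-degenerate solutions of the compatibility conditions. For MOPRL such a description is given in \cite{ADV,KVChr}. We then construct two infinite-dimensional classes of perfect systems. The first, for $r=2$, consists of totally positive weights and contains the example of \cite{CDO}. The second exists for every $r$ and is obtained by perturbing rotated Rogers--Szeg\H{o} measures.

Both classes are defined through Fourier coefficients, and there is a reason for this: we prove that neither a condition on the supports nor the AT property can guarantee perfectness. For Angelesco and AT systems, the indices $(\n;\n)$, $(\n+\e_j;\n)$, and $(\n;\n+\e_j)$ are known to be normal \cite{KVAng,KVZ}, and the case of general $(\n;\m)$ is posed as an open problem in \cite{KVHP}. We solve the Angelesco part of this problem. The index $(\n;\m)$ is normal for every Angelesco system if and only if
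\begin{equation}\label{range}
\Big|\sum_{k\ne j}(n_k-m_k)\Big|\le1\qquad\text{for all $j$ with } n_j+m_j>0.
\end{equation}
We do not obtain the corresponding classification for AT systems.

Section~\ref{s:norm} fixes the notation. The recurrences are proved in Sections~\ref{s:II} and~\ref{s:I}, the Verblunsky theorem in Section~\ref{s:comp}, and the Christoffel--Darboux formula in Section~\ref{s:CD}. Section~\ref{s:perf} contains the perfect systems, and Section~\ref{s:ang} treats Angelesco and AT systems.

\section{Normality}\label{s:norm}

Write $\nu_j^k=\int z^k\,d\mu_j$. For $\n,\m\in\Z_+^r$, let $M_{\n;\m}$ be the square matrix with entries $\nu_j^{k-p}$, whose rows $(j,p)$ and columns $k$ range over
\[
1\le j\le r,\quad -m_j\le p\le n_j-1,\qquad -|\m|\le k\le|\n|-1 .
\]
As in \cite{KVHP}, $(\n;\m)$ is called normal if $\det M_{\n;\m}\ne0$, an empty determinant being $1$. This property does not change if each $\mu_j$ is multiplied by a positive constant. The index $\n$ is normal if $(\n;\bm0)$ is, and $\bm\mu$ is perfect if every $\n\in\Z_+^r$ is normal. The second multi-index is not needed until Section~\ref{s:perf}.

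Each of \eqref{II} and \eqref{IIs} consists of $|\n|$ linear equations, and so has a non-zero solution of degree at most $|\n|$. Two non-zero solutions of least degree are proportional. We may therefore define, for \emph{every} $\n$:
\begin{itemize}
\item $\Phi_\n$, the monic solution of \eqref{II} of least degree;
\item $\Phi_\n^*$, the non-zero solution of \eqref{IIs} of least degree, scaled so that its lowest non-zero coefficient is $1$.
\end{itemize}
We also put
\[
\alpha_\n=\Phi_\n(0),\qquad \varepsilon_\n=\Phi_\n^*(0)\in\{0,1\},\qquad h_{\n,j}=\ip{\Phi_\n,z^{n_j}}_j,
\]
and $S_\n=\{j:n_j>0\}$. The following facts are essentially those of \cite[Sect.~2]{KV}.

\begin{lem}\label{l:norm}
An index $\n$ is normal if and only if $\deg\Phi_\n=|\n|$. In that case $\varepsilon_\n=1$, and $\n+\e_k$ is normal if and only if $h_{\n,k}\ne0$.
\end{lem}

\begin{proof}
The kernel of $M_{\n;\bm0}$ consists of the solutions of \eqref{II} of degree less than $|\n|$, which gives the first claim. If $\varepsilon_\n=0$, then $\Phi_\n^*/z$ is such a solution. If $\n$ is normal, the solutions of \eqref{II} of degree at most $|\n|$ are the multiples of $\Phi_\n$, and $\Phi_\n$ satisfies the conditions at $\n+\e_k$ exactly when $h_{\n,k}=0$.
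\end{proof}

In particular, at normal indices our polynomials are those of \cite{KV}.

\section{Recurrence Relations for Type II Polynomials}\label{s:II}

\begin{thm}\label{t:II}
Let $\bm\mu$ be any system and $\n\in\Z_+^r$ any index.
\begin{itemize}
\item[(i)] There is a set $J\subseteq S_\n$ for which \eqref{main} holds, with
\begin{equation}\label{rho}
\rho_{\n,j}=h_{\n,j}/h_{\n'-\e_j,j},\qquad h_{\n'-\e_j,j}\ne0,\qquad j\in J.
\end{equation}
If $\n$ is normal, one can take $J=S_\n$, so that $\n'=\n$.
\item[(ii)] If $n_k>0$, then $\Phi_\n^*$, $\Phi^*_{\n-\e_k}$, and $z\Phi_{\n-\e_k}$ are linearly dependent, and for some $\beta_{\n,k}\in\C$,
\begin{equation}\label{main2}
\varepsilon_{\n-\e_k}\Phi_\n^*=\varepsilon_\n\Phi^*_{\n-\e_k}+\beta_{\n,k}\,z\Phi_{\n-\e_k}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
If $\n$ and $\n-\e_k$ are normal, then $\varepsilon_\n=\varepsilon_{\n-\e_k}=1$ and $\beta_{\n,k}$ is the $z^{|\n|}$-coefficient of $\Phi_\n^*$. Hence the theorem contains \cite[Thm 3.1]{KV}. If $\varepsilon_{\n-\e_k}=0$, the linear dependence is that $\Phi^*_{\n-\e_k}$ is a multiple of $z\Phi_{\n-\e_k}$, and then \eqref{main2} does not determine $\Phi^*_\n$.
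\end{rem}

\begin{rem}
The shift from $\n$ to $\n'$ cannot be avoided. Take $d\mu_1=\frac{d\theta}{2\pi}$, $d\mu_2=(1+\cos2\theta)\frac{d\theta}{2\pi}$, and $\n=(1,1)$. In degree at most $2$, the solutions of \eqref{II} are the multiples of $z$, and the solutions of \eqref{IIs} are even. Since $z\Phi_{\e_1}=z\Phi_{\e_2}=z^2$, no choice of type II and II$^*$ polynomials satisfies \eqref{R1}. Here \eqref{main} holds with $J=\{1\}$ and says $\Phi_{(1,1)}=z\Phi_{(0,0)}$.
\end{rem}

\begin{proof}
(i) Let $d=\deg\Phi_\n$, and let $W$ be the space of polynomials $P$ with $\deg P\le d$ and
\[
\ip{P,z^p}_j=0,\qquad 1\le p\le n_j-1,\quad j\in S_\n .
\]
Then $\Phi_\n\in W$. Consider on $W$ the functionals
\[
\ell_0(P)=P(0),\qquad \ell_j(P)=\ip{P,z^{n_j}}_j,\quad j\in S_\n .
\]
If they all vanish at $P$, then $P/z$ solves \eqref{II} and has degree less than $d$, so $P=0$. Hence they span the dual of $W$. Select from them a basis $\{\ell_j\}_{j\in B}$, with $0\in B$ unless $\ell_0$ vanishes on $W$. Put $J=B\setminus\{0\}$, and let $\{P_j\}_{j\in B}$ be the dual basis of $W$, so that
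\begin{equation}\label{expand}
\Phi_\n=\sum_{j\in B}\ell_j(\Phi_\n)P_j .
\end{equation}

Let $j\in J$. The common kernel in $W$ of $\ell_0$ and the $\ell_k$ with $k\in J\setminus\{j\}$ is $\C P_j$. This kernel also consists exactly of the polynomials $zR$ such that $\deg R\le d-1$ and $R$ satisfies the type II conditions at $\n'-\e_j$. Being non-zero, it contains $z\Phi_{\n'-\e_j}$. Since $\ell_j(P_j)=1$, we get $z\Phi_{\n'-\e_j}=h_{\n'-\e_j,j}P_j$, and in particular $h_{\n'-\e_j,j}\ne0$.

If $0\notin B$, then $\alpha_\n=0$. If $0\in B$, the common kernel of the $\ell_k$ with $k\in J$ is $\C P_0$. It consists of the polynomials of degree at most $d$ that satisfy the type II$^*$ conditions at $\n'$. As $P_0(0)=1$, this gives $P_0=\Phi^*_{\n'}$. In both cases \eqref{expand} becomes \eqref{main} with the coefficients \eqref{rho}.

If $\n$ is normal, then $d=|\n|$ and $\dim W\ge|\n|+1-\sum_{j\in S_\n}(n_j-1)=\#S_\n+1$. So $B$ contains all the functionals, and $J=S_\n$.

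\medskip
(ii) Let $U$ be the space of all polynomials that satisfy the type II$^*$ conditions at $\n-\e_k$. The dimension of $\{P\in U:\deg P\le D\}$ grows to infinity with $D$ in steps of at most one. Let $U_2$ be the space of this form that has dimension $2$. Any one further linear condition has a non-zero solution in $U_2$, and so its solution of least degree in $U$ lies in $U_2$. Applying this to the empty condition, to $\ip{P,z^{n_k}}_k=0$, and to $P(0)=0$, we find that $\Phi^*_{\n-\e_k}$, $\Phi_\n^*$, and $z\Phi_{\n-\e_k}$ all lie in $U_2$.

If $\varepsilon_\n=\varepsilon_{\n-\e_k}=0$, take $\beta_{\n,k}=0$. Otherwise, the elements of $U_2$ that vanish at $0$ are the multiples of $z\Phi_{\n-\e_k}$, and $\varepsilon_{\n-\e_k}\Phi_\n^*-\varepsilon_\n\Phi^*_{\n-\e_k}$ is one of them.
\end{proof}

\section{Recurrence Relations for Type I Polynomials}\label{s:I}

Let $\mathcal Q_\n$ be the space of polynomial vectors $\bm\Xi=(\Xi_1,\dots,\Xi_r)$ with $\deg\Xi_j\le n_j-1$, and put $L_p(\bm\Xi)=\sum_j\ip{\Xi_j,z^p}_j$. The \emph{order} of $\bm\Xi$ is the number, possibly infinite, of initial zeros in the sequence $L_0(\bm\Xi),L_1(\bm\Xi),\dots$. The \emph{$*$-order} is defined in the same way from $L_1(\bm\Xi),L_2(\bm\Xi),\dots$.

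For $\n\ne\bm0$, we write $\bm\Lambda_\n$ and $\bm\Lambda_\n^*$ for any non-zero vectors in $\mathcal Q_\n$ of maximal order and of maximal $*$-order, respectively. The maxima are attained because $\mathcal Q_\n$ has finite dimension, and they are at least $|\n|-1$. These vectors are therefore type I and type I$^*$ polynomials in the sense of \cite{KV}. Each is unique up to a scalar if the corresponding maximum is finite.

\begin{thm}\label{t:I}
Let $\bm\mu$ be any system and $\n\ne\bm0$.
\begin{itemize}
\item[(i)] For every $\bm\Lambda_\n$ there are a set $J\subseteq\{1,\dots,r\}$, constants $\delta$ and $\sigma_j$, and a choice of the vectors on the right, such that
\[
z\bm\Lambda_\n=\delta\bm\Lambda^*_{\n'}+\sum_{j\in J}\sigma_j\bm\Lambda_{\n'+\e_j},\qquad \n'=\n+\sum_{j\notin J}\e_j .
\]
If $\n$ is normal, one can take $J=\{1,\dots,r\}$.
\item[(ii)] For every $k$, the vectors $\bm\Lambda_\n^*$, $\bm\Lambda^*_{\n+\e_k}$, $\bm\Lambda_{\n+\e_k}$ can be chosen linearly dependent.
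\end{itemize}
\end{thm}

\begin{proof}
(i) Let $d$ be the order of $\bm\Lambda_\n$. If $d=\infty$, then $z\bm\Lambda_\n$ has infinite $*$-order, and we take $J=\emptyset$. Otherwise let $W$ be the space of $\bm\Xi$ with $\deg\Xi_j\le n_j$ and $*$-order at least $d$. It contains $z\bm\Lambda_\n$. Let $\ell_0=L_0$, and let $\ell_j(\bm\Xi)$ be the $z^{n_j}$-coefficient of $\Xi_j$. By maximality of $d$, the common kernel of $\ell_0,\dots,\ell_r$ in $W$ is zero. Choose $B$, $J$, and the dual basis $\{P_j\}$ as in the previous proof.

For $j\in J$, the line $\C P_j$ is the set of vectors in $\mathcal Q_{\n'+\e_j}$ of order at least $d+1$, so $P_j$ is a choice of $\bm\Lambda_{\n'+\e_j}$. If $0\in B$, the line $\C P_0$ is the set of vectors in $\mathcal Q_{\n'}$ of $*$-order at least $d$, so $P_0$ is a choice of $\bm\Lambda^*_{\n'}$. Now expand $z\bm\Lambda_\n$ in this basis. If $\n$ is normal, then $d=|\n|-1$ and $\dim W\ge r+1$, which forces $J=\{1,\dots,r\}$.

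\medskip
(ii) The subspaces of $\mathcal Q_{\n+\e_k}$ given by $*$-order at least $D$ decrease with $D$, losing at most one dimension at each step. If one of them has dimension $2$, call it $U_2$. If not, let $U_2$ be any two-dimensional space of vectors of infinite $*$-order. Any one linear condition on $\mathcal Q_{\n+\e_k}$ then has a solution of maximal $*$-order in $U_2$. Apply this to the condition $\deg\Xi_k<n_k$, to the empty condition, and to $L_0(\bm\Xi)=0$.
\end{proof}

\section{Compatibility Conditions}\label{s:comp}

Suppose that $\bm\mu$ is perfect. It is shown in \cite[Sect.~5]{KV} that
\begin{equation}\label{R3}
\Phi_{\n+\e_k}-\Phi_{\n+\e_l}=\gamma_\n^{kl}\Phi_\n
\end{equation}
for some numbers $\gamma_\n^{kl}$, and that
\begin{align}
\alpha_{\n+\e_k}-\alpha_{\n+\e_l}&=\alpha_\n\gamma_\n^{kl},\label{C1}\\
\beta_{\n+\e_l}-\beta_{\n+\e_k}&=\beta_{\n+\e_k+\e_l}\gamma_\n^{kl},\label{C2}\\
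\alpha_\n\beta_\n+\textstyle\sum_j\rho_{\n,j}&=1,\label{C3}\\
\rho_{\n+\e_k,j}\gamma^{kj}_{\n-\e_j}&=\rho_{\n,j}\gamma_\n^{kj},\qquad n_j>0.\label{C4}
\end{align}
From \eqref{R3} we also have
\begin{equation}\label{C5}
\gamma_\n^{kj}-\gamma_\n^{lj}=\gamma_\n^{kl},
\end{equation}
which includes $\gamma_\n^{kk}=0$. These conditions turn out to be complete.

\begin{thm}\label{t:Verb}
The map $\bm\mu\mapsto(\alpha_\n,\beta_\n,\rho_{\n,j},\gamma_\n^{kl})$ is a bijection from the perfect systems onto the complex solutions of \eqref{C1}--\eqref{C5} that satisfy:
\begin{itemize}
\item[(a)] $\alpha_{\bm0}=\beta_{\bm0}=1$, and $\rho_{\n,j}=0$ when $n_j=0$;
\item[(b)] $\beta_{n\e_k}=\bar\alpha_{n\e_k}\in\D$ for all $n\ge1$ and all $k$;
\item[(c)] $\gamma_\n^{kl}\ne0$ for all $\n$ and all $k\ne l$.
\end{itemize}
Moreover, every perfect system satisfies
\begin{equation}\label{direct}
\Phi_{\n+\e_k}=z\Phi_\n+\alpha_{\n+\e_k}\Phi_\n^*+\sum_{j\in S_\n}\rho_{\n,j}\gamma_\n^{kj}\,z\Phi_{\n-\e_j}.
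\end{equation}
\end{thm}

\begin{rem}
For $r=1$ this is Verblunsky's theorem \cite[Thm 1.7.11]{Simon}, which we use in the proof. It states that for each sequence $(\alpha_n)_{n\ge1}$ in $\D$ there is a unique probability measure with infinite support whose monic orthogonal polynomials obey $\Phi_{n+1}=z\Phi_n+\alpha_{n+1}\Phi_n^*$ and $\Phi^*_{n+1}=\Phi_n^*+\bar\alpha_{n+1}z\Phi_n$. Unlike the version of this direct recurrence in \cite[Sect.~3]{KV}, formula \eqref{direct} does not require any $\alpha_\n$ or $\beta_\n$ to be non-zero.
\end{rem}

\begin{proof}
For $k\ne l$, the $k$-th inner product of \eqref{R3} with $z^{n_k}$ gives
\begin{equation}\label{hgamma}
h_{\n+\e_l,k}=-\gamma_\n^{kl}h_{\n,k}.
\end{equation}
So a perfect system satisfies (c), by Lemma~\ref{l:norm}. Property (a) holds by definition, while (b) and injectivity follow from the case $r=1$.

Conversely, let a solution with (a)--(c) be given. For the rest of the proof, $\Phi_\n$ and $\Phi_\n^*$ denote polynomials that we construct from it. Start with $\Phi_{\bm0}=\Phi_{\bm0}^*=1$. Suppose that for $|\n|\le L$ we have a monic $\Phi_\n$ of degree $|\n|$ and a $\Phi_\n^*$ of degree at most $|\n|$ with $\Phi^*_\n(0)=1$, and that \eqref{R1}, \eqref{R2}, \eqref{R3} hold among these polynomials. Define $\Phi^*$ on level $L+1$ by \eqref{R2}. This does not depend on the direction used: at the index $\n+\e_k+\e_l$, the two candidates differ by
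\[
\big(\beta_{\n+\e_k}-\beta_{\n+\e_l}+\beta_{\n+\e_k+\e_l}\gamma_\n^{kl}\big)z\Phi_\n,
\]
which is zero by \eqref{C2}. Then define $\Phi$ on level $L+1$ by \eqref{R1}.

Let $|\n|=L$. In \eqref{R1} at the index $\n+\e_k$, substitute
\[
\Phi^*_{\n+\e_k}=\Phi_\n^*+\beta_{\n+\e_k}z\Phi_\n,\qquad
\Phi_{\n+\e_k-\e_j}=\Phi_\n+\gamma^{kj}_{\n-\e_j}\Phi_{\n-\e_j},\quad j\in S_\n.
\]
By \eqref{C3} and \eqref{C4}, the result is \eqref{direct}. In particular, $\Phi_{\n+\e_k}$ is monic of degree $L+1$. Subtracting \eqref{direct} for $l$ from \eqref{direct} for $k$, and using \eqref{C1} and \eqref{C5}, we obtain
\[
\Phi_{\n+\e_k}-\Phi_{\n+\e_l}=\gamma_\n^{kl}\Big(\alpha_\n\Phi_\n^*+\sum_{j\in S_\n}\rho_{\n,j}z\Phi_{\n-\e_j}\Big)=\gamma_\n^{kl}\Phi_\n .
\]
This completes the construction.

On the $k$-th axis, \eqref{direct} and \eqref{R2} are the classical recurrences. By (b), the $\Phi_{n\e_k}$ and $\Phi^*_{n\e_k}$ are the orthogonal and reversed polynomials of a measure $\mu_k$. We now prove the $\mu_k$-conditions in \eqref{II} and \eqref{IIs} by induction on $|\n|-n_k$. If this number is positive, pick $l\ne k$ with $n_l>0$ and write
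\[
\Phi_\n=\Phi_{\n-\e_l+\e_k}-\gamma^{kl}_{\n-\e_l}\Phi_{\n-\e_l},\qquad
\Phi_\n^*=\Phi^*_{\n-\e_l}+\beta_\n z\Phi_{\n-\e_l}.
\]
Each term on the right satisfies the required conditions by the induction hypothesis.

It follows that \eqref{hgamma} holds for the constructed polynomials. Since $h_{n\e_k,k}>0$, condition (c) gives $h_{\n,k}\ne0$ for all $\n$ and $k$. By Lemma~\ref{l:norm} and induction on $|\n|$, all indices are normal, and $\Phi_\n$, $\Phi_\n^*$ are the polynomials of $\bm\mu$. Finally, \eqref{R1}, \eqref{R2}, and \eqref{R3} determine their coefficients uniquely (for $\rho_{\n,j}$, take the $j$-th inner product with $z^{n_j}$). So the coefficients of $\bm\mu$ are the given ones.
\end{proof}

\section{Christoffel--Darboux Formula}\label{s:CD}

Put $[P,\bm\Xi]=\sum_j\ip{P,\Xi_j}_j$. The index $\n\ne\bm0$ is normal exactly when this pairing between polynomials of degree less than $|\n|$ and $\mathcal Q_\n$ is non-degenerate. In that case, choose bases of the two spaces with $[P_k,\bm\Xi_l]=\delta_{kl}$, and define
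\[
\bm K_\n(z,\zeta)=\sum_k P_k(z)\overline{\bm\Xi_k(\zeta)}.
\]
Normalize $\bm\Lambda_\n^*$ so that $[P,\bm\Lambda_\n^*]=P(0)$ when $\deg P<|\n|$. Let $\bm\Theta_j$ be the unique vector in $z^{n_j}\e_j+\mathcal Q_\n$ of order at least $|\n|$. It is a choice of $\bm\Lambda_{\n+\e_j}$.

\begin{thm}\label{t:CD}
If $\n\ne\bm0$ is normal, then
\[
(1-z\bar\zeta)\bm K_\n(z,\zeta)=\Phi_\n^*(z)\overline{\bm\Lambda_\n^*(\zeta)}-\sum_{j\in S_\n}\frac{z\Phi_{\n-\e_j}(z)}{h_{\n-\e_j,j}}\,\overline{\bm\Theta_j(\zeta)}.
\]
\end{thm}

\begin{rem}
If there is a path of normal indices from $\bm0$ to $\n$, the normalized type II and type I polynomials along it form dual bases. We then recover \cite[Thm 6.1]{KV}, without its assumption on the neighbours of the path. In matrix terms the theorem is a formula of Gohberg--Semencul type for $M_{\n;\bm0}^{-1}$. Such formulas are known for striped Toeplitz matrices \cite{LS}, and we include this one to complete the picture.
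\end{rem}

\begin{proof}
The denominators are non-zero by Theorem~\ref{t:II}. Both sides have degree at most $|\n|$ in $z$, and both equal $\overline{\bm\Lambda_\n^*(\zeta)}$ at $z=0$. By normality, it suffices to show that they have the same pairing with $z\bm\Xi$ for each $\bm\Xi\in\mathcal Q_\n$. Let $c_j$ be the $z^{n_j-1}$-coefficient of $\Xi_j$. By orthogonality, the right side gives $-\sum_{j\in S_\n}\overline{c_j\bm\Theta_j(\zeta)}$. The left side gives the same value, because $z\bm\Xi-\sum_jc_j\bm\Theta_j\in\mathcal Q_\n$, while $[\bm K_\n(\cdot,\zeta),\bm\Theta_j]=0$ and $[\bm K_\n(\cdot,\zeta),\bm\Xi']=\overline{\bm\Xi'(\zeta)}$ for all $\bm\Xi'\in\mathcal Q_\n$.
\end{proof}

\section{Perfect Systems}\label{s:perf}

Our first class is built from the functions
\begin{equation}\label{H}
H(z)=e^{tz}\prod_{l\ge1}\frac{1+b_lz}{1-a_lz},
\end{equation}
where $t\ge0$, $0\le a_l<1$, $0\le b_l\le1$, and $\sum_l(a_l+b_l)<\infty$. For a function $f$ on $\partial\D$, let $\mathbf T(f)=(\hat f(k-p))_{p,k\in\Z}$ be its Toeplitz matrix. We use the classical fact \cite{ASW} that all minors of $\mathbf T(H)$ are non-negative.

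\begin{thm}\label{t:PF}
Let $H_1$ and $H_2$ be of the form \eqref{H}, and let
\[
d\mu_1=c_1|H_1(e^{i\theta})|^2d\theta,\qquad d\mu_2=c_2|H_2(-e^{i\theta})|^2d\theta
\]
be probability measures. Then $(\mu_1,\mu_2)$ is perfect if and only if at least one of $H_1$, $H_2$ is not rational.
\end{thm}

\begin{rem}
For example, the weights $e^{t_1\cos\theta}$ and $e^{-t_2\cos\theta}$ form a perfect system for all $t_1>0$ and $t_2\ge0$. The choice $H_1=\prod_l(1+q^{2l-1}z)$, $H_2=1$ gives the Rogers--Szeg\H{o} and Lebesgue measures of \cite{CDO}.
\end{rem}

\begin{proof}
Put $w_j(z)=H_j(z)H_j(1/z)$. If both $H_j$ are rational, then so is $w_1(z)/w_2(-z)$. Hence $\Xi_1d\mu_1+\Xi_2d\mu_2=0$ for some non-zero polynomials $\Xi_1,\Xi_2$, and the rows of $M_{\n;\bm0}$ are dependent for large $n_1,n_2$.

For the converse we may assume that $H_1$ is not rational, since $z\mapsto-z$ preserves normality. We may also assume $n_1,n_2\ge1$. Up to positive factors independent of $k$, we have $\nu_1^k=\hat w_1(k)$ and $\nu_2^k=(-1)^k\hat w_2(k)$. By the Cauchy--Binet formula, all minors of $\mathbf T(w_j)=\mathbf T(H_j)\mathbf T(H_j)^T$ are non-negative.

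Apply the Laplace expansion to $\det M_{\n;\bm0}$ along the rows of $\mu_2$. If these rows use the set of columns $K$, the Laplace sign is $(-1)^{\sum_{k\in K}k}$, up to a factor independent of $K$. The entries $(-1)^{k-p}\hat w_2(k-p)$ produce the same sign. Therefore
\[
\pm\det M_{\n;\bm0}=c\sum_K\det\big(\hat w_1(k-p)\big)_{p<n_1,\,k\notin K}\,\det\big(\hat w_2(k-p)\big)_{p<n_2,\,k\in K}
\]
with $c>0$ and all terms non-negative.

Consider the term with $K=\{0,\dots,n_2-1\}$. Its second factor is a Gram determinant, and so is positive. Since $H_1$ is not rational, we can write $H_1=GG'$ with $G,G'$ of the form \eqref{H}, where $G$ is one of
\[
e^{tz},\qquad \prod_{l=1}^{n_2}(1+b_lz),\qquad\prod_{l=1}^{n_1}(1-a_lz)^{-1},
\]
with positive parameters. In $\mathbf T(w_1)=\mathbf T(G)\mathbf T(G')\mathbf T(H_1)^T$, the last two matrices are triangular with unit diagonal. By Cauchy--Binet, the first factor is at least $\det(\hat G(n_2+k-p))_{0\le p,k<n_1}$. This is the Jacobi--Trudi determinant of a rectangular Schur function. In the three cases it equals
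\[
t^{n_1n_2}\prod_{l=0}^{n_1-1}\frac{l!}{(n_2+l)!},\qquad(b_1\cdots b_{n_2})^{n_1},\qquad(a_1\cdots a_{n_1})^{n_2},
\]
and is positive.
\end{proof}

The second class exists for every $r$. Fix $0<q<1$ and distinct $\omega_1,\dots,\omega_r\in\partial\D$. Choose $0<\delta\le1$ with $|\omega_j-\omega_k|\ge\delta$ for $j\ne k$, and put
\[
C=\frac{2r}{1-q},\qquad c=\delta^{r-1}\prod_{l\ge1}(1-q^{2l})^{2r}.
\]

\begin{thm}\label{t:gauss}
Let $0\le\eta<c\,C^{-2}e^{-C}$, and suppose that
\begin{equation}\label{box}
|\nu_j^k-q^{k^2}\omega_j^k|\le\eta\,q^{k^2},\qquad k\in\Z,\quad1\le j\le r.
\end{equation}
Then every $(\n;\m)$ is normal. In particular, $\bm\mu$ is perfect.
\end{thm}

\begin{rem}
Let $\vartheta_q$ be the Rogers--Szeg\H{o} measure, whose moments are $q^{k^2}$. For \emph{arbitrary} probability measures $\sigma_1,\dots,\sigma_r$ on $\partial\D$, the convolutions
\[
\mu_j=\vartheta_q*\big((1-\tfrac\eta2)\delta_{\omega_j}+\tfrac\eta2\sigma_j\big)
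\]
satisfy \eqref{box}. When $\eta>0$, different $\sigma_j$ give different $\mu_j$. The proof below is an interpolation estimate on geometrically spaced nodes, in the spirit of \cite{BL}.
\end{rem}

\begin{proof}
Let $N=|\n|+|\m|\ge1$, and let $(u_k)$ be in the kernel of $M_{\n;\m}$. Define
\[
P(y)=y^{|\m|}\sum_ku_kq^{k^2}y^k=\sum_{k=0}^{N-1}x_ky^k .
\]
To the row $(j,p)$ attach the node $y=\omega_jq^{-2p}$. List these $N$ distinct nodes as $y_1,\dots,y_N$, with $R_i=|y_i|$ non-decreasing. Since $q^{(k-p)^2}\omega_j^{k-p}=q^{p^2}\omega_j^{-p}q^{k^2}y^k$, the assumption \eqref{box} gives
\begin{equation}\label{small}
|P(y_i)|\le\eta\sum_k|x_k|R_i^k,\qquad1\le i\le N.
\end{equation}

Let $\lambda(R,R')=\min(R/R',R'/R)$. The nodes lie on $r$ rays, in geometric progressions of ratio $q^2$. Hence, for all $R>0$ and all $i$,
\begin{equation}\label{geo}
\sum_l\lambda(R,R_l)^{1/2}\le C,\qquad\prod_{l\ne i}|y_i-y_l|\ge c\prod_{l\ne i}\max(R_i,R_l).
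\end{equation}
For the second bound, note that at most $r-1$ other nodes have modulus $R_i$, and that for each $s\ge1$ at most $2r$ nodes have $\lambda(R_i,R_l)=q^{2s}$. Now put
\[
\Omega(R)=R^{-1/2}\prod_{l=1}^N\max(R,R_l),\qquad\|P\|=\sup_{y\ne0}\frac{|P(y)|}{\Omega(|y|)}<\infty .
\]

As a function of $\log R$, the logarithm of $R^k/\Omega(R)$ has slope at least $\frac12$ for $R<R_{k+1}$, and at most $-\frac12$ for $R>R_{k+1}$. Cauchy's estimate on the circle of radius $R_{k+1}$ therefore gives
\[
|x_k|R^k\le\lambda(R,R_{k+1})^{1/2}\,\Omega(R)\|P\|.
\]
Together with \eqref{small} and \eqref{geo}, this shows that $|P(y_i)|\le\eta C\,\Omega(R_i)\|P\|$.

For $|y|=R$ we have $|y-y_l|\le(1+\lambda(R,R_l))\max(R,R_l)$. So by \eqref{geo},
\[
\prod_{l\ne i}\frac{|y-y_l|}{|y_i-y_l|}\le\frac{e^C}{c}\,\frac{\Omega(R)}{\Omega(R_i)}\,\lambda(R,R_i)^{1/2}.
\]
The Lagrange interpolation formula now yields $\|P\|\le\eta\,C^2e^Cc^{-1}\|P\|$. Thus $P=0$.
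\end{proof}

\section{Angelesco and AT Systems}\label{s:ang}

In this section $r\ge2$. Let $\mathcal T_N$ be the span of the $N$ functions $e^{ik\theta}$ with $k=-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2$. It is closed under conjugation, and a non-zero element has at most $N-1$ zeros modulo $2\pi$. Multiplication by $\sin\frac{\theta-\theta_0}2$ maps $\mathcal T_{N-1}$ onto the elements of $\mathcal T_N$ that vanish at $\theta_0$.

The following definitions come from \cite{KVAng}. The system $\bm\mu$ is \emph{Angelesco} if $\supp\mu_j\subseteq\Gamma_j$ for closed arcs $\Gamma_j$ with disjoint interiors. We identify the arcs with subintervals of some $[t_0,t_0+2\pi]$, and write $|\Gamma_j|$ for their lengths. The system is \emph{AT} if $d\mu_j=w_j(\theta)\,d\mu(\theta)$ on an interval $I$ of length at most $2\pi$, with $w_j$ continuous, and if for every $\n$, real bases of $w_1\mathcal T_{n_1},\dots,w_r\mathcal T_{n_r}$ together form a Chebyshev system on $I$.

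Given $(\n;\m)$, put
\[
N_j=n_j+m_j,\qquad N=\sum_jN_j,\qquad s_j=\frac12\sum_{k\ne j}(n_k-m_k).
\]
The number $s_j$ is the midpoint of the range of $k$ in $M_{\n;\m}$, minus the midpoint of the range of $p$ in the $j$-th block.

\begin{thm}\label{t:ang}
Fix $(\n;\m)$ and closed arcs $\Gamma_1,\dots,\Gamma_r$ of positive length with disjoint interiors.
\begin{itemize}
\item[(i)] If $\sum_{j:N_j>0}|s_j||\Gamma_j|\le\pi$, then $(\n;\m)$ is normal for every Angelesco system on these arcs.
\item[(ii)] If $|s_j||\Gamma_j|>\pi$ for some $j$ with $N_j>0$, then $(\n;\m)$ is not normal for some Angelesco system on these arcs.
\end{itemize}
\end{thm}

We always have $\sum_j|\Gamma_j|\le2\pi$, and any one arc can be taken longer than $\pi$. Since $2s_j\in\Z$, the classification follows.

\begin{cor}\label{c:ang}
The index $(\n;\m)$ is normal for every Angelesco system if and only if \eqref{range} holds. In particular, $\n$ is normal for every Angelesco system if and only if $\n=n\e_k$ or $\n=\e_k+\e_l$ for some $n,k,l$.
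\end{cor}

Besides the indices found in \cite{KVAng,KVZ}, condition \eqref{range} includes, for example, all $(\n;\m)$ with $|\n|=|\m|$ and $\n-\m\in\{-1,0,1\}^r$. The next result shows that perfectness can be destroyed starting from any system.

\begin{thm}\label{t:nogo}
For every system $\bm\mu$ there are strictly positive trigonometric polynomials $f_1,\dots,f_r$ such that $(f_1\mu_1,\dots,f_r\mu_r)$ is not perfect. If $\bm\mu$ is an AT system, one can take $f_1=\dots=f_r$, so that the new system is again AT.
\end{thm}

We begin with the positive statement. The idea of bounding the variation of the argument of a polynomial that is orthogonal with respect to a complex weight is taken from Baratchart, K\"ustner, and Totik \cite{BKT}.

\begin{proof}[Proof of Theorem~\ref{t:ang}(i)]
Suppose that $(\n;\m)$ is not normal. Then there is a non-zero $T\in\mathcal T_N$ with
\begin{equation}\label{orthT}
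\int_{\Gamma_j}T(\theta)Q(\theta)e^{is_j\theta}\,d\mu_j=0,\qquad Q\in\mathcal T_{N_j},\quad1\le j\le r.
\end{equation}
Write $T=T_0T_1$, where $T_0$ is a product of $a\le N-1$ factors $\sin\frac{\theta-\theta_l}2$ with real $\theta_l$, and $T_1\in\mathcal T_{N-a}$ has no real zeros. Let $a_j$ be the number of zeros of $T_0$ in the interior of $\Gamma_j$, so that $\sum_ja_j\le a$. Write $T_1=|T_1|e^{i\psi}$ with $\psi$ real-analytic.

For a real-analytic function $g$ on a compact interval, Banach's indicatrix formula gives
\begin{equation}\label{banach}
\int|g'(\theta)|\,d\theta=\int_0^\pi\#\{\theta:\sin(g(\theta)-\phi)=0\}\,d\phi .
\end{equation}
The function $|T_1|\sin(\psi-\phi)=\operatorname{Im}(e^{-i\phi}T_1)$ lies in $\mathcal T_{N-a}$, and it vanishes identically for at most one $\phi\in[0,\pi)$. Hence
\begin{equation}\label{upper}
\int_{t_0}^{t_0+2\pi}|\psi'|\,d\theta\le(N-a-1)\pi .
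\end{equation}

Put $\psi_j(\theta)=\psi(\theta)+s_j\theta$. We claim that
\begin{equation}\label{lower}
\int_{\Gamma_j}|\psi_j'|\,d\theta>(N_j-a_j)\pi\qquad\text{whenever }N_j>a_j .
\end{equation}
By \eqref{orthT}, the real-analytic function $u_\phi=T_0|T_1|\sin(\psi_j-\phi)$ is $\mu_j$-orthogonal to every real $Q\in\mathcal T_{N_j}$. If $u_\phi\not\equiv0$, it has at least $N_j$ sign changes in the interior of $\Gamma_j$. Indeed, otherwise take for $Q$ a product of $N_j-1$ sine factors, one vanishing at each sign change and the rest at an endpoint of $\Gamma_j$. Then $u_\phi Q$ has constant sign and finitely many zeros on $\Gamma_j$. As $\supp\mu_j$ is infinite, its integral is not zero, a contradiction.

Since $N_j>a_j$, it follows that $\psi_j$ is not constant. So for \emph{every} $\phi$, the function $\sin(\psi_j-\phi)$ has at least $N_j-a_j$ sign changes in the interior of $\Gamma_j$. Let $\phi_0$ be the value of $\psi_j$ at an endpoint of $\Gamma_j$. The interior sign changes for $\phi_0$ persist for nearby $\phi$, and for $\phi$ on one side of $\phi_0$ there is a further zero near that endpoint. Now \eqref{banach} gives \eqref{lower}, with strict inequality.

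The set $E=\{j:N_j>a_j\}$ is non-empty because $a<N$. By \eqref{lower} and \eqref{upper},
\[
(N-a)\pi\le\sum_{j\in E}(N_j-a_j)\pi<(N-a-1)\pi+\sum_{j\in E}|s_j||\Gamma_j|\le(N-a)\pi,
\]
which is impossible.
\end{proof}

The negative statements come from a winding number argument.

\begin{lem}\label{l:wind}
Let $\mathcal C$ be a convex cone of complex $N\times N$ matrices. Suppose that its closure contains a singular matrix $B$ and rank one matrices $A^{(1)},A^{(2)},A^{(3)}$, and that $0$ is interior to the triangle with vertices $\det(B+A^{(l)})$. Then $\mathcal C$ contains a singular matrix.
\end{lem}

\begin{proof}
We have $\det(B+A^{(l)})=\operatorname{tr}(\operatorname{adj}(B)A^{(l)})$. Put $B_l=B+\epsilon A^{(l)}\in\overline{\mathcal C}$. Uniformly on the simplex $t_l\ge0$, $t_1+t_2+t_3=1$,
\[
\det\Big(\sum_lt_lB_l\Big)=\epsilon\sum_lt_l\det(B+A^{(l)})+O(\epsilon^2).
\]
For small $\epsilon>0$, the image of the boundary of the simplex winds once around $0$. This remains true if the $B_l$ are replaced by sufficiently close elements of $\mathcal C$. The determinant then vanishes at a convex combination of these elements.
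\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:ang}(ii) and~\ref{t:nogo}]
Let $\mathcal C$ be the cone of the matrices $M_{\n;\m}$ of the systems $(f_1\mu_1,\dots,f_r\mu_r)$, where the $f_l$ are strictly positive trigonometric polynomials. Let $A_l(\theta)$ be the rank one matrix with entries $e^{i(k-p)\theta}$ in the $l$-th block and zeros elsewhere. It lies in $\overline{\mathcal C}$ whenever $e^{i\theta}\in\supp\mu_l$.

Choose $N_l$ points for each block $l$, all distinct modulo $2\pi$, and add the corresponding matrices. The determinant of the sum is the product of a Vandermonde determinant in all $N$ points and one Vandermonde determinant for each block. Single out a point $\theta$ of the $j$-th block, and let $B$ be the sum of the other $N-1$ matrices. Then $B$ is singular, and
\begin{equation}\label{atom}
\det(B+A_j(\theta))=\kappa\,e^{is_j\theta}\prod_{\theta'}\sin^2\frac{\theta-\theta'}2\prod_{\theta''}\sin\frac{\theta-\theta''}2 .
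\end{equation}
Here $\theta'$ runs over the other points of the $j$-th block, $\theta''$ runs over the points of the other blocks, and $\kappa\ne0$ does not depend on $\theta$.

\medskip
For Theorem~\ref{t:ang}(ii), let $\mu_l$ be normalized arc length on $\Gamma_l$. Since $|s_j||\Gamma_j|>\pi$, there are three interior points $\theta_1,\theta_2,\theta_3$ of $\Gamma_j$ such that $0$ is interior to the triangle with vertices $e^{is_j\theta_l}$. Choose the other $N-1$ points in the interiors of their arcs and different from these three. The product of sines in \eqref{atom} is non-zero and has the same sign at $\theta_1,\theta_2,\theta_3$. So Lemma~\ref{l:wind} applies.

\medskip
For Theorem~\ref{t:nogo}, we first show that every infinite set $X\subseteq\partial\D$ contains points $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$ such that, for some integer $s\ge1$, the origin is interior to the triangle with vertices $e^{is\theta_l}$. After a rotation and possibly a reflection, $X$ contains points $e^{i\theta}$ with arbitrarily small $\theta>0$. Take a small $\epsilon>0$ and choose such points with $\theta_1<\epsilon$, $\theta_2<\epsilon\theta_1$, $\theta_3<\epsilon\theta_2$. Within distance $2\pi/\theta_1+1$ of $2\pi/(3\theta_2)$ there is an integer $s$ with $s\theta_1=4\pi/3+O(\epsilon)$ modulo $2\pi$. Then $s\theta_2=2\pi/3+O(\epsilon)$ and $s\theta_3=O(\epsilon)$, as required.

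Apply this twice to $X=\supp\mu_1$, to get two triples lying in disjoint closed arcs. At least one of the arcs misses infinitely many points of $\supp\mu_2$. Use that triple and its $s$, and take $\n=\e_1+2s\e_2$ and $\m=\bm0$, so that $s_1=s$. For the second block, choose $2s$ points of $\supp\mu_2$ outside the arc. The product of sines in \eqref{atom}, with $j=1$, has constant sign on the arc, and Lemma~\ref{l:wind} applies again.

Finally, let $\bm\mu$ be AT. Take a triple and its $s$ from the part of $\supp\mu$ in the interior of $I$, and choose $4s-1$ further points from the same set. Let $\n=2s(\e_1+\e_2)$ and $\m=\bm0$, so that $s_1=s_2=s$. We now use the smaller cone in which $f_1=\dots=f_r$. Its closure contains the rank one matrix $A(\theta)=w_1(\theta)A_1(\theta)+w_2(\theta)A_2(\theta)$ at each of the chosen points. For distinct points $x_1,\dots,x_{4s}$ in the interior of $I$,
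\[
\det\sum_lA(x_l)=\kappa'\,e^{is(x_1+\dots+x_{4s})}\,D(x_1,\dots,x_{4s})\prod_{k<l}\sin\frac{x_l-x_k}2,
\]
where $\kappa'\ne0$ is a constant and $D$ is the real determinant of the Chebyshev system for $\n$. The product of $D$ and the sines is symmetric. It is continuous and non-zero on the connected set $x_1<\dots<x_{4s}$, and so has constant sign. A last application of Lemma~\ref{l:wind} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg, and A. M. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. \textbf{2} (1952), 93--103.

\bibitem{ADV} A. I. Aptekarev, M. Derevyagin, and W. Van Assche, \emph{Discrete integrable systems generated by Hermite--Pad\'e approximants}, Nonlinearity \textbf{29} (2016), arXiv:1409.4053.

\bibitem{BKT} L. Baratchart, R. K\"ustner, and V. Totik, \emph{Zero distributions via orthogonality}, Ann. Inst. Fourier \textbf{55} (2005), 1455--1499.

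\bibitem{Be} B. Beckermann, \emph{A reliable method for computing M-Pad\'e approximants on arbitrary staircases}, J. Comput. Appl. Math. \textbf{40} (1992), 19--42.

\bibitem{BL} A. Borichev and Yu. Lyubarskii, \emph{Riesz bases of reproducing kernels in Fock-type spaces}, J. Inst. Math. Jussieu \textbf{9} (2010), 449--461.

\bibitem{CDO} R. Cruz-Barroso, C. D\'iaz Mendoza, and R. Orive, \emph{Multiple orthogonal polynomials on the unit circle. Normality and recurrence relations}, J. Comput. Appl. Math. \textbf{284} (2015), 115--132.

\bibitem{KV} R. Kozhan and M. Vaktn\"as, \emph{Szeg\H{o} recurrence for multiple orthogonal polynomials on the unit circle}, Proc. Amer. Math. Soc. \textbf{152} (2024), arXiv:2404.18666.

\bibitem{KVChr} R. Kozhan and M. Vaktn\"as, \emph{Christoffel transform and multiple orthogonal polynomials}, arXiv:2407.13946.

\bibitem{KVAng} R. Kozhan and M. Vaktn\"as, \emph{Angelesco and AT systems on the unit circle}, arXiv:2410.12094.

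\bibitem{KVHP} R. Kozhan and M. Vaktn\"as, \emph{Szeg\H{o} mapping and Hermite--Pad\'e polynomials for multiple orthogonality on the unit circle}, arXiv:2601.04783.

\bibitem{KVZ} R. Kozhan and M. Vaktn\"as, \emph{Zeros of Laurent multiple orthogonal polynomials on the unit circle}, arXiv:2603.21468.

\bibitem{LS} G. Labahn and T. Shalom, \emph{Inversion of Toeplitz structured matrices using only standard equations}, Linear Algebra Appl. \textbf{207} (1994), 49--70.

\bibitem{MV} J. M\'inguez Ceniceros and W. Van Assche, \emph{Multiple orthogonal polynomials on the unit circle}, Constr. Approx. \textbf{28} (2008), 173--197.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{VA} W. Van Assche, \emph{Nearest neighbor recurrence relations for multiple orthogonal polynomials}, J. Approx. Theory \textbf{163} (2011), 1427--1448.

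\bibitem{VBB} M. Van Barel and A. Bultheel, \emph{A general module theoretic framework for vector M-Pad\'e and matrix rational interpolation}, Numer. Algorithms \textbf{3} (1992), 451--461.

\end{thebibliography}

\end{document}
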